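\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\begin{flushleft}{\sl #1}\end{flushleft}\noindent\ignorespaces}
\newcommand{\e}{\epsilon}
\newcommand{\pd}{\partial}
\newcommand{\M}{{\cal M}}
\newcommand{\h}{\tfrac12}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\vskip .5cm
\centerline{\Large\bf Exact Resummation in Multi-scale Renormalization}
\vskip 1.2cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In minimal subtraction with several renormalization group (RG) scales the beta functions contain logarithms of the scale ratios. We sum these logarithms for any renormalizable theory and any number of scales. The leading logarithms follow from one integral equation, whose only input is the ordinary one-loop running, and all subleading logarithms follow by contour integration. Each of these series converges. For the Higgs-Yukawa model we solve the equations left open by Ford and Wiesendanger. The beta functions and running parameters are expressed through a single Painlev\'e~III transcendent, and the beta functions of the couplings and the mass have no Landau pole in the scale ratio. We also show that in this model no scheme of the Einhorn-Jones type removes the large logarithms from both the one-loop and the two-loop effective potential.
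\end{abstract}

\head{Introduction}
A simple theory with two independent field-dependent masses is the Higgs-Yukawa model,
\begin{equation}
{\cal L}=\h(\pd_\mu\phi)^2-\h m^2\phi^2-\frac{\lambda}{24}\phi^4-\Lambda
+\bar\psi\,(i\pd\!\!\!/+g\phi)\,\psi ,
\end{equation}
with one real scalar and $N\ge1$ Dirac fermions. We write $y=g^2$ and absorb $(4\pi)^{-2}$ into $\hbar$.\footnote{MS stands for modified minimal subtraction, with the usual constant absorbed into every RG scale. Our $\Lambda$ has the opposite sign to that of ref.~\cite{fw}.} The MS effective potential is $V^{(0)}+\hbar V^{(1)}+\hbar^2V^{(2)}+\dots$, where
\begin{align}
V^{(0)}&=\frac{\lambda}{24}\phi^4+\h m^2\phi^2+\Lambda,\nonumber\\
V^{(1)}&=\frac{\M_1^2}{4}\Big(\log\frac{\M_1}{\mu^2}-\frac32\Big)
-N\M_2^2\Big(\log\frac{\M_2}{\mu^2}-\frac32\Big),\label{pot}
\end{align}
with $\M_1=m^2+\h\lambda\phi^2$ and $\M_2=y\phi^2$. RG improvement \cite{cw} rests on choosing $\mu$ so that the logarithms are small, which is impossible when $\M_1$ and $\M_2$ are far apart.

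Einhorn and Jones (EJ) \cite{ej} proposed to give each coupling its own RG scale $\kappa_i$. Ford and Wiesendanger (FW) \cite{fw} moved the scales to the kinetic terms, so that the logarithms in (\ref{pot}) become $\log(\M_i/\kappa_i^2)$. In both schemes the $n$-loop beta functions contain $\log^{n-1}(\kappa_1/\kappa_2)$. FW showed that these logarithms are fixed in principle by the integrability of the RG equations. At the leading logarithmic (LL) level they obtained three coupled ordinary differential equations for the running of $\lambda$, and two partial differential equations for that of $m^2$ and $\Lambda$. They left these unsolved.

As far as we know they have remained so. Steele, Wang and McKeon \cite{swm} determined the logarithms order by order in a two-scalar model. Closed forms are known in the $O(N)$ model \cite{fwon}, but for a different scheme, in which one combination of the beta functions is required to be free of logarithms. Other work has turned to decoupling \cite{bando,cdq} and to effective field theory \cite{mn}. In ref.~\cite{mn} the difficulty of solving several RG equations, and the logarithms in their coefficients, are given as the main drawbacks of the multi-scale method.

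In this letter we carry out the resummation. We first solve the integrability condition for an arbitrary renormalizable theory, to all logarithmic orders, and prove convergence. We then give the LL beta functions and running parameters of the Higgs-Yukawa model explicitly. Finally we test whether the choice $\kappa_i^2=\M_i$ removes the large logarithms from the potential beyond one loop, and find that it does not.

\head{The multi-scale schemes}
We recall the EJ and FW prescriptions in a notation that covers both. Let $x=(x^a)$ list the independent parameters of a renormalizable theory, including the masses, the cosmological constant and the field normalizations. We identify a map $Y^a(x)$ with the vector field $Y^a\pd/\pd x^a$. In $4-\e$ dimensions the bare parameters are related to the MS parameters $\bar x$ by
\begin{equation}
x_B=\mu^{\e\rho}F(\bar x,\e),\qquad F=\bar x+\hbox{poles in }\e ,\label{ms}
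\end{equation}
where $\rho$ is a constant diagonal matrix. The vector field $R=\sum_a\rho^ax^a\pd/\pd x^a$ counts loops: the $n$-loop terms of $F$, and of the MS beta function $\beta=\sum_n\hbar^n\beta^{(n)}$, are eigenvectors of $[R,\,\cdot\,]$ with eigenvalue $n$. Each $\beta^{(n)}$ is a polynomial vanishing at $x=0$.

It is well known that $\beta$ determines $F$ \cite{thooft,ck}. We need this in the form
\begin{equation}
F(x,\e)=X(1),\qquad
\e\frac{dX}{d\sigma}=\sum_{n\ge1}\hbar^n(1-\sigma)^{n-1}\beta^{(n)}(X),\qquad X(0)=x .\label{flow}
\end{equation}
To see this, note that the $\mu$-independence of $x_B$ gives $\e\hbar\,\pd_\hbar F=\beta^a\pd F/\pd x^a$. Hence $F$, evaluated at $X(\sigma)$ with $\hbar$ replaced by $(1-\sigma)\hbar$, does not depend on $\sigma$. Comparing $\sigma=0$ with $\sigma=1$ gives (\ref{flow}).

A multi-scale scheme is specified by a splitting $\rho=\sum_i\rho_i$ into diagonal matrices, with vector fields $R_i$. Its parameters $x$ are defined by
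\begin{equation}
x_B=\prod_i\kappa_i^{\e\rho_i}\,G(x,\e),\qquad G=x+\frac{Z(x)}{\e}+\hbox{higher poles},\label{multi}
\end{equation}
with the poles chosen to make the effective action finite. The FW scheme has\footnote{$R_1+R_2$ differs from the textbook $R$ by rescalings of the fields and of the unit of mass. These commute with $F$ and have no effect at $\e=0$.}
\begin{equation}
R_1=\lambda\pd_\lambda+\h y\pd_y+\h m^2\pd_{m^2}-\tfrac14\phi\pd_\phi,\qquad
R_2=\h y\pd_y-\tfrac18\psi\pd_\psi .\label{fwweights}
\end{equation}
Differentiating (\ref{multi}) at fixed $x_B$, and using the finiteness of the result at $\e=0$, one finds
\begin{equation}
\kappa_i\frac{dx}{d\kappa_i}=-\e\rho_ix+\beta_i,\qquad \beta_i=[R_i,Z].\label{betai}
\end{equation}
With $\pd_i=\kappa_i\pd/\pd\kappa_i$, the integrability condition is $[\pd_i+\beta_i,\pd_j+\beta_j]=0$. Only ratios of scales occur in $Z$, so summing over $j$ gives
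\begin{equation}
\pd_iB=[B,\beta_i],\qquad B=\sum_j\beta_j=[R,Z].\label{int}
\end{equation}
At $n$ loops the left side is $n\,\pd_iZ^{(n)}$, while the right side involves fewer loops. Thus (\ref{int}) has at most one solution that reduces to MS when all scales are equal \cite{fw,swm}. The LL terms of (\ref{int}) close among themselves, so the same is true of the LL solution.

\head{Solving the integrability condition}
Rather than integrate (\ref{int}), we look for the transformation between $x$ and $\bar x$, keeping $\e\neq0$. Set $t_i=\log(\kappa_i/\mu)$ and $T=\sum_it_i\rho_i$, and define
\begin{equation}
f(u,\e)=e^{-\e T}F(e^{\e T}u,\e)-u .
\end{equation}
Thus $u+f$ is obtained from (\ref{flow}) by multiplying each monomial of $\beta$ by $e^{\e\ell}$, where $\ell=\sum_iw_it_i$ and $w_i$ is the eigenvalue of $[R_i,\,\cdot\,]$ on that monomial. Let $[\;]_+$ and $[\;]_-$ keep the non-negative and the negative powers of $\e$, respectively. Our general result is the following.

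{\sl For each $x$, let $u(\e)$ be the solution of
\begin{equation}
u=x-[f(u,\e)]_+ .\label{main}
\end{equation}
Then, to all orders in $\hbar$, the counterterms, their simple poles and the MS parameters are}
\begin{equation}
G=x+[f(u,\e)]_-,\qquad Z=\Res_{\e=0}f(u,\e),\qquad \bar x=e^{\e T}u .\label{sol}
\end{equation}

Since $f=O(\hbar)$, iteration of (\ref{main}) gives a unique power series in $\hbar$, whose coefficients are regular at $\e=0$. Define $G$ and $\bar x$ by (\ref{sol}). Then $G=u+f(u,\e)=e^{-\e T}F(\bar x,\e)$, so (\ref{ms}) and (\ref{multi}) give the same bare parameters. The effective action is finite as a function of $\bar x$, and $\bar x$ is a regular function of $x$ and $\e$. Therefore $G$, which is $x$ plus pure poles, renders the effective action finite.

Only one such $G$ exists. If two first differed at $n$ loops, their difference would be a pure pole $\delta x$. It would change the $n$-loop effective action by the variation of the classical action along $\delta x$, which is finite only for $\delta x=0$. This proves (\ref{sol}). It also shows that $G$ does not depend on $\mu$, which we may choose freely.

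On a circle around $\e=0$ the operation $[\;]_+$ is a Cauchy integral. So (\ref{main}) is an integral equation in one variable, to be solved separately at each point $x$, with no derivatives with respect to couplings or scales. It also yields the running parameters. At $\e=0$ we have $\bar x=u(0)$, and holding $\bar x$ fixed integrates all the RG equations at once.

The ideas behind this construction have a long history. Connes and Kreimer \cite{ck} recognized MS as a Birkhoff factorization of diffeomorphisms of the coupling, and their factorization was linked to Lax equations in refs.~\cite{sak,br}. Solving zero-curvature equations by factorization is the dressing method \cite{zs}, and the nonlinear form (\ref{main}) is of the kind used by Penrose \cite{pen}. What we add is that the multi-scale schemes are the dressing of MS by $e^{\e T}$, with $\e$ as the spectral parameter.

\head{Summing the logarithms}
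Consider the rescaling $\hbar\to\eta\hbar$, $\e\to\eta\e$, $t_i\to t_i/\eta$. It leaves $e^{\e\ell}$ and $[\;]_\pm$ unchanged, and multiplies the $n$-loop term of (\ref{flow}) by $\eta^{n-1}$. Write $f=\sum_j\eta^jf_j$, and likewise for $u$ and $G$. A term $\hbar^nt^r/\e$ acquires the factor $\eta^{n-1-r}$, so $Z_j=\Res G_j$ is the sum of all terms $\hbar^nt^{n-1-j}$ in $Z$. This is the N$^j$LL series. It involves only $\beta^{(1)},\dots,\beta^{(j+1)}$. In particular the leading logarithms are given by (\ref{main}) with
\begin{equation}
f_0(u,\e)=e^{-\e T}\,\Phi_{1/\e}(e^{\e T}u)-u ,\label{f0}
\end{equation}
where $\Phi_\tau$ is the ordinary one-loop evolution through an interval $\tau$ in $\log\mu$.

{\sl No further equation has to be solved for the subleading logarithms.} At order $\eta^j$, $j\ge1$, the relation $G=u+f(u,\e)$ reads
\begin{equation}
G_j=\Big(1+\frac{\pd f_0}{\pd u}(u_0,\e)\Big)u_j+S_j ,
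\end{equation}
where $S_j$ is built from $f_0,\dots,f_j$ and $u_0,\dots,u_{j-1}$. Introduce the Jacobian matrices $J_+=\pd u_0/\pd x$ and $J_-=\pd G_0/\pd x$. The chain rule gives $(1+\pd f_0/\pd u)J_+=J_-$, so that
\begin{equation}
J_-^{-1}G_j=J_+^{-1}u_j+J_-^{-1}S_j .
\end{equation}
The left side contains only negative powers of $\e$, and the first term on the right only non-negative ones. Since $J_-=1+O(1/\e)$, we obtain
\begin{equation}
u_j=-J_+\big[J_-^{-1}S_j\big]_+,\qquad Z_j=\Res_{\e=0}J_-^{-1}S_j .\label{sub}
\end{equation}

These sums are not merely formal. Rescale each parameter by a constant so that the point of interest has $|x^a|\le1$. Let $\tilde\beta$ be $\beta^{(1)}$ with every coefficient replaced by its modulus, and let $K=\max_a\sum_b\pd\tilde\beta^a/\pd x^b$, evaluated at $x=(3,\dots,3)$. Let $L>0$ be a bound on $|\ell|$ for the one-loop monomials. Thus $K$ measures the size of the couplings and $L$ that of the logarithms. {\sl Every N$^j$LL series for $Z$ and for $\bar x$ converges when}
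\begin{equation}
|\hbar|\,KL<\tfrac17 .\label{radius}
\end{equation}

To prove this, give Laurent series $u^a=\sum_nu^a_n\e^n$ the norm $\|u\|=\max_a\sum_n|u^a_n|L^{-n}$. For each component this is a Banach algebra norm, and $[\;]_+$ does not increase it. Moreover $\|\e^{-1}\|=L$ and $\|e^{\e\ell}\|\le e$. At $\eta=0$ the differential equation for $X(\sigma)$ that defines $u+f$ therefore has Lipschitz constant $\gamma=e|\hbar|KL$ on the ball $\|X\|\le3$, and its right side vanishes at $X=0$. Condition (\ref{radius}) implies $e^\gamma<\frac32$.

By Gronwall's inequality, solutions that start in $\|u\|\le2$ stay in $\|X\|<3$, and
\begin{equation}
\|f(u)-f(\tilde u)\|\le(e^\gamma-1)\|u-\tilde u\|\le\h\|u-\tilde u\|,\qquad f(0)=0 .
\end{equation}
Hence the right side of (\ref{main}) is a contraction of the ball $\|u\|\le2$ into itself. If the terms up to $j+1$ loops are restored, the strict inequality $e^\gamma<\frac32$ survives for small complex $\eta$, uniformly in the disc (\ref{radius}). The iterates are holomorphic in $\hbar$ and $\eta$ and converge uniformly, so the fixed point is holomorphic too. Its coefficient of $\eta^j$ thus has a convergent Taylor series throughout the disc, as claimed. Each iteration at least halves the error.

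\head{The Higgs-Yukawa beta functions}
We now specialize to the FW scheme (\ref{fwweights}) at the LL level. In this section and the next we set $\hbar=1$, and we write
\begin{equation}
t=\log(\kappa_1/\kappa_2),\qquad s=yt,\qquad k=2N+3 .
\end{equation}
The one-loop MS beta function is
\begin{align}
\beta^{(1)}={}&(3\lambda^2+8N\lambda y-48Ny^2)\pd_\lambda+2ky^2\pd_y+(\lambda+4Ny)m^2\pd_{m^2}\nonumber\\
&+\h m^4\pd_\Lambda-2Ny\,\phi\pd_\phi-\h y\,\psi\pd_\psi .\label{oneloop}
\end{align}
Since $\Lambda$ does not feed back into the other parameters, we leave it aside until the next section.

The mass needs no separate equation. For a function $Q(\lambda,y,t)$ define
\begin{equation}
\widehat Q=Q\,\pd_\lambda+\tfrac16(\pd_\lambda Q)\,m^2\pd_{m^2},
\end{equation}
and let
\begin{equation}
Y=y\big(2ky\pd_y+\tfrac83Nm^2\pd_{m^2}-2N\phi\pd_\phi-\h\psi\pd_\psi\big).
\end{equation}
Then $[\widehat P,\widehat Q]$ is the hat of $P\pd_\lambda Q-Q\pd_\lambda P$, and $[Y,\widehat Q]$ is the hat of $2ky^2\pd_yQ$. The ansatz
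\begin{equation}
Z=\widehat Q+Y,\qquad Q=a(s)\lambda^2+b(s)\lambda y+c(s)y^2\label{ansatz}
\end{equation}
reproduces (\ref{oneloop}) at $s=0$ if $a(0)=3$, $b(0)=8N$ and $c(0)=-48N$. From (\ref{betai}) it gives $B=\widehat P+Y$ and $\beta_1-\beta_2=\widehat W$, where
\begin{equation}
P=(sa)_s\lambda^2+(sb)_s\lambda y+(sc)_sy^2,\qquad W=a\lambda^2-cy^2 ,\label{PW}
\end{equation}
and the subscript denotes $d/ds$. Condition (\ref{int}) becomes $2\pd_tP=P\pd_\lambda W-W\pd_\lambda P+2ky^2\pd_yW$. Comparing powers of $\lambda$, we find
\begin{align}
(sa)_{ss}&=\h a\,(sb)_s+ksa_s,\nonumber\\
(sb)_{ss}&=s^{-1}(s^2ac)_s,\label{odes}\\
(sc)_{ss}&=\h c\,(sb)_s-k(2c+sc_s).\nonumber
\end{align}
These are the three equations of FW. Here they account for $m^2$ as well.

To solve them, define real constants $\Delta>0$, $\alpha_0$ and $\nu$ by
\begin{equation}
\Delta e^{i\alpha_0}=2N-3+12i\sqrt N,\qquad \nu=\frac{\Delta}{k}=\frac{\sqrt{4N^2+132N+9}}{2N+3}.
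\end{equation}
Let $z=\h ks$, and let $\alpha(z)$ be the solution, regular at the origin, of
\begin{equation}
(z\alpha')'=(1+2\nu)\sin\alpha+z\sin\alpha\cos\alpha,\qquad \alpha(0)=\alpha_0 ,\label{p3}
\end{equation}
where a prime denotes $d/dz$. Put
\begin{equation}
p=z(\alpha'-\sin\alpha),\qquad q=2\nu\cos\alpha+p\sin\alpha .
\end{equation}
{\sl Then the solution of (\ref{odes}) is}
\begin{equation}
sa=\frac{e^{z}p}{4\sqrt N},\qquad sb=4z+2zq+p^2,\qquad sc=-4\sqrt N\,e^{-z}p .\label{abc}
\end{equation}

Indeed, (\ref{p3}) gives $p'=2\nu\sin\alpha-p\cos\alpha$, and so $q\sin\alpha-p'\cos\alpha=p$. Using $\alpha'=\sin\alpha+p/z$, we then have
\begin{equation}
p''=q\alpha'-p'\cos\alpha=\Big(1+\frac qz\Big)p,\qquad
q'=p'(\sin\alpha-\alpha')=-\frac{pp'}{z}.\label{pq}
\end{equation}
The second of these implies $(sb)_s=k(2+q)$. With this, the first and third equations of (\ref{odes}) both reduce to the first of (\ref{pq}), and the remaining one reduces to the second. Near the origin $p\simeq12\sqrt N\,s$ and $q\simeq2(2N-3)/k$, which gives the required initial values. By uniqueness, (\ref{ansatz}) and (\ref{abc}) are the LL solution.

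The resummed beta functions are therefore
\begin{equation}
\beta_{1,2}^{\lambda}=\h(P\pm W),\qquad
\beta_{1,2}^{m^2}=m^2\Big[\tfrac1{12}\pd_\lambda(P\pm W)+\tfrac43Ny\Big],\label{betas}
\end{equation}
while those of $y$, $\phi$ and $\psi$ keep their one-loop form. Note the exact relation $c=-16Ne^{-ks}a$. Through three loops,
\begin{align}
a&=3+6Ns+(6N^2-69N)s^2+\dots,\nonumber\\
b&=8N-144Ns+(216N-144N^2)s^2+\dots,\\
c&=-48N+144Ns+(1104N^2-216N)s^2+\dots .\nonumber
\end{align}

{\sl The functions $a$, $b$ and $c$ are analytic on the whole real axis.} Denote the right side of (\ref{p3}) by $g(z,\alpha)$. The regular solution obeys
\begin{equation}
\alpha(z)=\alpha_0-z\int_0^1 d\sigma\,\log\sigma\;g\big(\sigma z,\alpha(\sigma z)\big),
\end{equation}
and Picard iteration shows that it exists, is unique and is analytic near $z=0$. For real $z$, integrating (\ref{p3}) once gives $|\alpha'|\le1+2\nu+|z|/4$. So $\alpha$ cannot blow up, and it continues analytically to all real $z$. Thus, in contrast to the scheme of ref.~\cite{fwon}, the beta functions (\ref{betas}) have no Landau pole in the scale ratio.

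Equation (\ref{p3}) is the trigonometric version of the form of Painlev\'e~III studied in ref.~\cite{mtw}. As a function of $v=z/2$, the quantity $w=e^{i\alpha}$ satisfies
\begin{equation}
w_{vv}=\frac{w_v^2}{w}-\frac{w_v}{v}+\frac{A_1w^2+A_2}{v}+w^3-\frac1w,\qquad A_1=-A_2=1+2\nu .\label{std}
\end{equation}
A function is called classical if it can be built from rational functions by differentiation, by solving algebraic or linear differential equations (including quadratures), and by substitution into abelian functions. The classical solutions of (\ref{std}) are known \cite{mur,uw}. If neither of $A_1\pm A_2$ lies in $4\mathbb Z+2$, they are all rational. If just one of $A_1\pm A_2$ lies in $4\mathbb Z$, there are exactly two rational solutions.

In our case $A_1+A_2=0$ and $A_1-A_2=2+4\nu$. Now $(2\nu)^2=4+480N/k^2$ lies in $(4,24]$. So $2\nu$ could be an integer only if $k^2=96N$ or $k^2=40N$, and both are impossible because $k$ is odd. The only classical solutions are therefore $w=\pm1$, and ours is neither, as $\sin\alpha_0\ne0$. Since $w=(q+ip')/(2\nu-ip)$ and $q=z(p''/p-1)$, it follows that {\sl $a(s)$ is not a classical function for any $N\ge1$}. In this sense (\ref{abc}) cannot be simplified further.

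\head{Running parameters and the cosmological constant}
We can reach any point $(\kappa_1,\kappa_2)$ by running in MS to $\mu=\sqrt{\kappa_1\kappa_2}$, and then increasing $t$ from zero at fixed $\kappa_1\kappa_2$. By (\ref{betai}) and (\ref{PW}), on the second part of this path $y=\bar y$ is constant and
\begin{equation}
\frac{d\lambda}{dt}=\h(a\lambda^2-cy^2-\e\lambda),\qquad
\frac{d\log m^2}{dt}=\tfrac16a\lambda-\tfrac14\e .\label{path}
\end{equation}
The fields are also constant at $\e=0$. To linearize the Riccati equation for $\lambda$, let $U(z,\zeta)$ solve
\begin{equation}
U'=\frac12\begin{pmatrix}\zeta&p/z\\-p/z&-\zeta\end{pmatrix}U,\qquad U(0,\zeta)=1,\qquad \zeta=1-\frac{\e}{ky}.\label{lin}
\end{equation}
Substitution, using (\ref{abc}), shows that (\ref{path}) is solved by
\begin{equation}
\lambda=4\sqrt N\,y\,e^{-z}\frac{\xi_1}{\xi_2},\qquad
m^2=\frac{\bar m^2e^{-\e t/4}}{(e^{\zeta z/2}\xi_2)^{1/3}},\qquad
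\xi=U\begin{pmatrix}\bar\lambda/(4\sqrt Ny)\\1\end{pmatrix}.\label{run}
\end{equation}

In four dimensions $\zeta=1$, and $U$ is explicit:
\begin{equation}
U(z,1)=O(\alpha)\begin{pmatrix}e^{-\chi}&p\,e^{\chi}/(2\nu)\\0&e^{\chi}\end{pmatrix}O(\alpha_0),\qquad
O(\alpha)=\begin{pmatrix}\sin\frac\alpha2&\cos\frac\alpha2\\[2pt]\cos\frac\alpha2&-\sin\frac\alpha2\end{pmatrix},\label{U}
\end{equation}
with $\chi=\h\int_0^z\cos\alpha\,dz$. To check this, note that $O^2=1$, and that (\ref{lin}) gives
\begin{equation}
(OU)'=\begin{pmatrix}-\h\cos\alpha&\sin\alpha\\0&\h\cos\alpha\end{pmatrix}OU .
\end{equation}
The triangular matrix in (\ref{U}) solves this equation because $p'=2\nu\sin\alpha-p\cos\alpha$. Equations (\ref{run}) and (\ref{U}) give $\lambda$ and $m^2$ at arbitrary $\kappa_1,\kappa_2$, up to the first zero of $\xi_2$, which is the Landau pole of the running coupling itself.

For $\Lambda$ we use the general solution (\ref{sol}). Inverting (\ref{run}) gives
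\begin{equation}
\bar\lambda=4\sqrt N\,y\,\frac{\omega_1}{\omega_2},\qquad
\bar m^2=\frac{m^2e^{\e t/4}}{\omega_2^{1/3}},\qquad
\omega=e^{-\zeta z/2}U^{-1}\begin{pmatrix}e^z\lambda/(4\sqrt Ny)\\1\end{pmatrix}.\label{inv}
\end{equation}
According to (\ref{f0}), the $\Lambda$ component of $f_0$ is $I=\h\int_0^{1/\e}m^4(\tau)\,d\tau$, where $m^2(\tau)$ is the one-loop MS running mass with initial data (\ref{inv}). In terms of $\theta=-(2k)^{-1}\log(1-2ky\tau)$, the running (\ref{oneloop}) is solved by
\begin{gather}
\frac{3\lambda(\tau)}{y(\tau)}+2N-3=-\frac{d\log C}{d\theta},\qquad
m^2(\tau)=\bar m^2e^{(10N+3)\theta/3}\,C^{-1/3},\nonumber\\
C=\cosh\Delta\theta-\frac{3\bar\lambda/y+2N-3}{\Delta}\sinh\Delta\theta .
\end{gather}
Since $d\tau=e^{-2k\theta}d\theta/y$, we find
\begin{equation}
I(\e)=\frac{m^4e^{\e t/2}}{2y}\int_0^{\theta_\e}
\frac{e^{4(2N-3)\theta/3}\,d\theta}
{\big[\omega_2\cosh\Delta\theta-(\omega_1\sin\alpha_0+\omega_2\cos\alpha_0)\sinh\Delta\theta\big]^{2/3}},
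\end{equation}
where $\theta_\e$ is the value of $\theta$ at $\tau=1/\e$. Then (\ref{main}) and (\ref{sol}) give
\begin{equation}
Z^\Lambda=\oint\frac{d\e}{2\pi i}\,I(\e),\qquad
\Lambda=\bar\Lambda+\oint\frac{d\e}{2\pi i\,\e}\,I(\e),\label{Lam}
\end{equation}
and the beta functions follow from (\ref{betai}). In the domain (\ref{radius}) the contour is the circle $|\e|=2/|t|$, with the branches fixed by continuity from weak coupling. Outside this domain (\ref{Lam}) is to be continued analytically. This completes the LL solution for all the parameters of the model.

\head{Do the RG scales track the logarithms?}
The purpose of the FW scheme was to make the effective potential free of large logarithms at $\kappa_i^2=\M_i$. We now test this, allowing an arbitrary diagonal $T$.

Apart from powers of $\lambda$ and $y$, every monomial of $\beta$ is either $x^a\pd/\pd x^a$ or $m^4\pd_\Lambda$. So $f$, and with it the scheme, depends on $T$ only through $T_\lambda$, $T_y$ and $2T_{m^2}-T_\Lambda$. At one loop, (\ref{main}) says that $x-\bar x$ is $\hbar\beta^{(1)}$ with each monomial multiplied by its $\ell$. The potential in the new scheme is the MS potential evaluated at $\bar x(x)$, so its one-loop term is (\ref{pot}) plus
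\begin{equation}
-\h T_\lambda(\M_1^2-m^4)-\h(2T_{m^2}-T_\Lambda)\,m^4+2N(2T_y-T_\lambda)\M_2^2 .
\end{equation}
The logarithms become $\log(\M_i/\kappa_i^2)$ precisely when
\begin{equation}
T_\lambda=2T_{m^2}-T_\Lambda=t_1,\qquad 2T_y-T_\lambda=t_2 .
\end{equation}
This is the FW scheme, which is thus the only candidate. For scales attached to the kinetic terms, this uniqueness was noted in ref.~\cite{cdq}.

At two loops (\ref{int}) gives $Z^{(2)}=\h t\,[\beta_2^{(1)},\beta_1^{(1)}]$, plus terms independent of $t$. From (\ref{fwweights}) and (\ref{oneloop}), $\beta_1^{(1)}$ contains $\h m^4\pd_\Lambda$, while $\beta_2^{(1)}$ contains $2Nym^2\pd_{m^2}$ and has no $\Lambda$ component. The leading logarithms are therefore
\begin{equation}
Z^\Lambda=m^4\big(\h\hbar+N\hbar^2yt+\dots\big),\qquad
\beta_2^\Lambda=\h N\hbar^2ym^4t+\dots ,
\end{equation}
in agreement with the expansion of (\ref{Lam}). Now take $\mu=\kappa_1$ and lower $\kappa_2$ from $\kappa_1$. Through two loops this gives
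\begin{equation}
\bar\Lambda=\Lambda+\tfrac14N\hbar^2ym^4t^2+O(\hbar^2t).\label{Lbar}
\end{equation}

Set $\kappa_i^2=\M_i$ and let $\phi\to0$ at fixed $m^2>0$, $\lambda$ and $y$, so that $t\to\infty$. The two-loop potential in the FW scheme has three parts. The first is the MS two-loop potential at $\mu^2=\M_1$, which stays finite as the fermion mass goes to zero \cite{fjj,martin}. The second is the one-loop shift of the parameters inserted into (\ref{pot}), which is $O(t)$. The third is the two-loop shift inserted into $V^{(0)}$, which is given by (\ref{Lbar}) up to terms $O(\phi^2t^2)$. Hence
\begin{equation}
V^{(2)}\Big|_{\kappa_i^2=\M_i}=\frac{N}{16}\,y\,m^4\log^2\frac{\M_1}{\M_2}+O\Big(\log\frac{\M_1}{\M_2}\Big).\label{nogo}
\end{equation}
This is a leading logarithm. It depends on $\phi$ and is not suppressed by the mass ratio. {\sl No scheme of the form (\ref{multi}) both tracks the one-loop logarithms and removes the two-loop leading logarithms.} In particular, the tree potential evaluated with the exact FW running parameters is not the LL effective potential. The agreement between the FW scheme and decoupling found at one loop in ref.~\cite{cdq} does not remove this term.

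\head{Discussion}
We have reduced the resummation of the multi-scale beta functions, in any renormalizable theory, to the integral equation (\ref{main}) and the contour integrals (\ref{sub}). The construction is a reparametrization of MS, so it respects any symmetry, gauge invariance included, that is built into the choice of the parameters $x$. The bound (\ref{radius}) is sufficient but not optimal, and for a general theory we have no result beyond it.

In the Higgs-Yukawa model the equations of FW are solved by (\ref{abc}), (\ref{betas}) and (\ref{Lam}), and the RG equations themselves by (\ref{run}). The original EJ scheme has $T_\lambda=t_1$, $T_y=t_2$ and $2T_{m^2}-T_\Lambda=t_3$. Its $Z$ and its running parameters therefore follow from the same formulae, on replacing $\kappa_2$ by $\kappa_2^2/\kappa_1$ and multiplying $I$ by $(\kappa_3/\kappa_1)^\e$.

The logarithms in the beta functions are thus not the obstacle to using these schemes for the effective potential. As (\ref{nogo}) shows, the obstacle is the boundary condition at $\kappa_i^2=\M_i$. We have not derived a new LL potential, and for a large mass ratio that boundary condition must still come from effective field theory \cite{mn}. Once known, it can be carried over to the two-scale parameters by (\ref{inv}) and (\ref{Lam}).

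\end{document}
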